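\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\trace}{trace}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Short proofs of the positivity theorems of Laffey, Loewy and \v Smigoc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(t)=\prod_{i=1}^n(1-\lambda_it)$, where the $\lambda_i$ have positive
power sums and $\lambda_1>|\lambda_i|$ for $i\geq2$; an example is
$\det(I-tA)$ for a positive matrix $A$. Laffey, Loewy and \v Smigoc showed that
$1-f(t)^{1/N}$ has positive coefficients for all large $N$. We prove this, with
an explicit bound on $N$, by a single induction on Newton's identities. We also
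give a short independent proof of the multivariate theorem on which their
argument rests.

\medskip
{\bf Mathematics Subject Classification:} 15B48, 15A18, 30B10
\end{abstract}

\section{Introduction}

The signs of the Taylor coefficients of a function can be hard to read from a
formula for it. Two classical results of this kind are Kaluza's criterion for
the reciprocal of a power series \cite{Kaluza} and Szeg\H o's positivity theorem
for a rational function of three variables \cite{Szego}.

Laffey, Loewy and \v Smigoc \cite{LLS} found two more while studying the spectra
of nonnegative matrices. Their main result says that $1-f(t)^{1/N}$ has positive
coefficients for all large $N$ whenever $f(t)=\prod_i(1-\lambda_it)$ comes from
a list with positive power sums and a strictly dominant element. They derive it
from a theorem on the matrix
\begin{equation}\label{Xn}
X_n=\begin{pmatrix}
x_1&1&0&\cdots&0\\
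x_2&x_1&2&\ddots&\vdots\\
\vdots&\ddots&\ddots&\ddots&0\\
x_{n-1}&\cdots&x_2&x_1&n-1\\
x_n&x_{n-1}&\cdots&x_2&x_1
\end{pmatrix},
\end{equation}
namely that $1-\det(I_n-tX_n)^{1/n}$ has nonnegative coefficients as a series in
$t,x_1,\ldots,x_n$. They close by raising the problem of proving the main result
without matrix theory.

We give such a proof in Section \ref{positive}. It uses only Newton's identities
and the sum of a geometric series. The theorem on $X_n$ is then no longer
needed, but it is of interest in itself, and Sections \ref{pivots} and
\ref{monomial} derive it from two short lemmas.

\section{Short overview of earlier work}\label{overview}

For a list $\sigma=(\lambda_1,\ldots,\lambda_n)$ of complex numbers put
\[
f(t)=\prod_{i=1}^n(1-\lambda_it),\qquad s_k=\sum_{i=1}^n\lambda_i^k\quad(k\geq1).
\]
When all the $\lambda_i$ are positive, Laffey \cite{LaffeyFormal} proved that
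$1-f(t)^{1/n}$ has nonnegative coefficients. Aharonov \cite{Aharonov} extended
this to weighted geometric means, and further proofs by Holland and Kova\v cec
are cited in \cite{LLS}.

For complex lists, the proof in \cite{LLS} goes through the nonnegative inverse
eigenvalue problem. It starts from Laffey's constructive form of the
Boyle--Handelman theorem \cite{BH}.

\begin{theorem}[\cite{LaffeyBH}]\label{realize}
Suppose that $\sigma$ is self-conjugate, that $\lambda_1>|\lambda_i|$ for
$i\geq2$, that $s_1\geq0$, and that $s_k>0$ for $k\geq2$. Then
$f(t)=\det(I_M-tX_M)$ for some $M\geq n$ and some real $x_1,\ldots,x_M\geq0$.
\end{theorem}

This reduces the main result to the theorem on $X_n$. To obtain the latter,
Laffey, Loewy and \v Smigoc show that $e_n$ is a trace vector of $X_n$ in the
sense of Pereira \cite{Pereira}, compare the normalized traces of the powers of
$X_n$ and $X_{n-1}$, and then carry out an induction in three steps. We know of
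no other proof of either theorem.

None of the results above is assumed in what follows. The elementary ingredients
that we share with \cite{LLS} are credited and proved where they occur; numbered
references are to the arXiv version of that paper.

\section{Series with positive coefficients}\label{positive}

All series are formal, and real powers of a series with constant term $1$ are
defined by the binomial expansion. We write
\[
f(t)^{1/N}=1-\sum_{k=1}^\infty\gamma_kt^k ,
\]
and say that $1-f(t)^{1/N}$ has positive coefficients if $\gamma_k>0$ for all
$k\geq1$.

\begin{definition}[\cite{LLS}]
A series in $\R[x_1,\ldots,x_n][[t]]$ is \emph{monomially positive} if each
monomial in $t,x_1,\ldots,x_n$ occurs in it with a nonnegative coefficient.
\end{definition}

The theorem on $X_n$ \cite[Theorem 3.2]{LLS} is the case $N=n$ of the following
statement, which we prove in Section \ref{monomial}.

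\begin{theorem}\label{multi}
The series $1-\det(I_n-tX_n)^{1/N}$ is monomially positive for every real
$N\geq n$.
\end{theorem}

We now prove the main result \cite[Theorem 3.3]{LLS}, with an explicit bound
added, and without using Theorem \ref{multi}. As in Kaluza's argument
\cite{Kaluza}, the signs are found by induction on a convolution recurrence. The
point here is to prove an upper bound together with positivity: each $\gamma_k$
is at most a small fraction of the remainder $1-\gamma_1-\cdots-\gamma_{k-1}$.

\begin{theorem}\label{main}
Suppose that
\begin{enumerate}
\item $s_k>0$ for all $k\geq1$, and
\item $\lambda_1>|\lambda_i|$ for $i=2,\ldots,n$.
\end{enumerate}
Put $\mu=\inf_{k\geq1}s_k/\lambda_1^k$ and
$\rho=\max_{i\geq2}|\lambda_i|/\lambda_1$, with $\rho=0$ if $n=1$. Then $\mu>0$,
and $1-f(t)^{1/N}$ has positive coefficients for every real
\begin{equation}\label{bound}
N\geq\frac{4n^2}{\mu(1-\rho)}.
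\end{equation}
\end{theorem}

\begin{proof}
The hypotheses give $\lambda_1>0$, so after replacing $t$ by $t/\lambda_1$ we
may assume that $\lambda_1=1$. The positive numbers $s_k$ then tend to $1$, so
$0<\mu\leq1$. Moreover
\[
\mu\leq s_k\leq n,\qquad |s_k-s_j|\leq2(n-1)\rho^j\quad(1\leq j<k).
\]
Put $\delta=\mu(1-\rho)/(2n)$. Then $0<\delta<1-\rho$ and $N\delta\geq2n$, and
\begin{equation}\label{delta}
2(n-1)\delta<(2n-\mu)\delta=\mu(1-\rho-\delta).
\end{equation}

Logarithmic differentiation of $h=f^{1/N}$ gives
$-Nth'=h\sum_{k\geq1}s_kt^k$. Comparing coefficients, we obtain Newton's
identities (compare \cite[Section 7]{LLS})
\begin{equation}\label{newton}
Nk\gamma_k=s_k-\sum_{j=1}^{k-1}s_j\gamma_{k-j}.
\end{equation}
In particular the $\gamma_k$ are real. With
$b_k=1-\gamma_1-\cdots-\gamma_{k-1}$, so that $b_1=1$, the identities read
\begin{equation}\label{key}
Nk\gamma_k=s_kb_k+R_k,\qquad R_k=\sum_{j=1}^{k-1}(s_k-s_j)\gamma_{k-j}.
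\end{equation}

We show by induction on $k\geq1$ that
\begin{equation}\label{claim}
0<\gamma_k\leq\delta b_k .
\end{equation}
Assume this for all indices $i<k$; for $k=1$ nothing is assumed. Then
$b_{i+1}=b_i-\gamma_i\geq(1-\delta)b_i$ for $i<k$. Hence $b_k>0$ and
\[
0\leq\gamma_{k-j}\leq\delta b_{k-j}\leq\frac{\delta b_k}{(1-\delta)^{j}}
\qquad(1\leq j<k).
\]
Summing a geometric series and using \eqref{delta}, we find
\[
|R_k|\leq2(n-1)\delta b_k\sum_{j=1}^\infty\Big(\frac{\rho}{1-\delta}\Big)^j
=\frac{2(n-1)\delta\rho}{1-\rho-\delta}\,b_k<\mu b_k\leq s_kb_k .
\]
So \eqref{key} gives $0<Nk\gamma_k<2s_kb_k\leq2nb_k\leq N\delta b_k$, and
\eqref{claim} follows.
\end{proof}

\begin{corollary}
If $A$ is an entrywise positive square matrix, then $1-\det(I-tA)^{1/N}$ has
positive coefficients for all sufficiently large $N$.
\end{corollary}

\begin{proof}
We have $s_k=\trace A^k>0$. By Perron's theorem, $A$ has an algebraically simple
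positive eigenvalue that exceeds the moduli of all the others.
\end{proof}

The bound \eqref{bound} is not optimal, but its dependence on $\mu$ has the
right order.

\begin{example}
Let $0<\varepsilon<1$ and $f(t)=(1-t)(1+\frac{1-\varepsilon}{2}t^2)$. Here
$s_1=1$, $s_2=\mu=\varepsilon$ and $\rho<1/\sqrt2$, so Theorem \ref{main}
applies to all $N\geq123/\varepsilon$. By \eqref{newton},
$2N\gamma_2=\varepsilon-1/N$, so positivity requires $N>1/\varepsilon$.
\end{example}

The discussion in \cite[Section 2]{LLS} also allows $s_1=0$, and then asks for
nonnegative coefficients. The same induction covers this case, and shows exactly
which power sums may vanish.

\begin{proposition}
Suppose that $\lambda_1>0$, that $\lambda_1>|\lambda_i|$ for $i\geq2$, and that
$s_k\geq0$ for all $k$. Let $S=\{k\geq1:s_k>0\}$. If $S$ is closed under
addition, then $1-f(t)^{1/N}$ has nonnegative coefficients for every $N$
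satisfying \eqref{bound}, where now $\mu=\inf_{k\in S}s_k/\lambda_1^k>0$.
Otherwise it has a negative coefficient for every $N>0$.
\end{proposition}

\begin{proof}
Again take $\lambda_1=1$; since $s_k\to1$ we have $0<\mu\leq1$. Let $S$ be
closed under addition. Replace \eqref{claim} by the statement that
$0\leq\gamma_k\leq\delta b_k$, with $\gamma_k>0$ exactly when $k\in S$. The
induction hypothesis gives $b_k>0$ as before, and for $k\in S$ the rest of the
step is unchanged. For $k\notin S$, the indices $j$ and $k-j$ cannot both lie in
$S$, so every term on the right of \eqref{newton} vanishes and $\gamma_k=0$.

Conversely, suppose that $\Gamma=1-f^{1/N}$ has nonnegative coefficients. Since
\[
\sum_{k\geq1}\frac{s_kt^k}{k}=-\log f=N\sum_{m\geq1}\frac{\Gamma^m}{m},
\]
the set $S$ consists of all sums of one or more indices $j$ with $\gamma_j>0$,
repetitions allowed. It is therefore closed under addition.
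\end{proof}

\section{The pivots of $I_n-tX_n$}\label{pivots}

We turn to Theorem \ref{multi}. Write $P\preceq Q$ if $Q-P$ is monomially
positive. Such inequalities between monomially positive series can be added and
multiplied. In particular, if $0\preceq P\preceq Q$ and both series vanish at
$t=0$, the geometric series gives $0\preceq(1-P)^{-1}\preceq(1-Q)^{-1}$.

Let $f_0=1$, and for $1\leq m\leq n$ put
\[
f_m=\det(I_m-tX_m),\qquad U_m=1-\frac{f_m}{f_{m-1}}.
\]
The $U_m$ vanish at $t=0$, the series $1-U_m$ are the pivots in Gaussian
elimination on $I_n-tX_n$, and
\begin{equation}\label{product}
f_n=(1-U_1)(1-U_2)\cdots(1-U_n).
\end{equation}
The proof of \cite[Lemma 6.1]{LLS} shows that $0\preceq U_m$. Our observation is
that these series increase with $m$.

\begin{lemma}\label{increase}
$0\preceq U_1\preceq U_2\preceq\cdots\preceq U_n$.
\end{lemma}

\begin{proof}
Deleting the last row and column $m-i+1$ of $I_m-tX_m$ leaves a block triangular
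matrix. One diagonal block is $I_{m-i}-tX_{m-i}$, and the other is triangular
with the $i-1$ diagonal entries $-(m-i+1)t,\ldots,-(m-1)t$. Expansion along the
last row therefore gives, as in \cite[Lemma 5.1]{LLS},
\[
f_m=f_{m-1}-\sum_{i=1}^m(m-1)(m-2)\cdots(m-i+1)\,x_it^if_{m-i},
\]
where an empty product is $1$. Put $V_j=j/(1-U_j)=jf_{j-1}/f_j$. Dividing by
$f_{m-1}$ and telescoping, we get
\begin{equation}\label{U}
U_m=\sum_{i=1}^m x_it^i\,V_{m-1}V_{m-2}\cdots V_{m-i+1}.
\end{equation}
Thus $0\preceq x_1t=U_1$. If $0\preceq U_1\preceq\cdots\preceq U_m$ for some
$m<n$, then also $0\preceq V_1\preceq\cdots\preceq V_m$. Passing from $m$ to
$m+1$ in \eqref{U} replaces each factor $V_j$ by $V_{j+1}$ and adds the
monomially positive term $x_{m+1}t^{m+1}V_m\cdots V_1$. Hence
$U_m\preceq U_{m+1}$.
\end{proof}

\section{Monomial positivity}\label{monomial}

It remains to take a geometric mean of the factors in \eqref{product}. The next
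lemma is a coefficientwise form of the results of Laffey and Aharonov mentioned
in Section \ref{overview}; their series arise from it by ordering the
$\lambda_i$ increasingly and putting $y_1=\lambda_1t$ and
$y_m=(\lambda_m-\lambda_{m-1})t$. As we recall it, the proof of Kova\v cec also
works with consecutive differences, and we claim no novelty for the lemma. The
device of extracting a common linear factor is used in
\cite[Example 4.1 and Section 6, Step 1]{LLS}.

\begin{lemma}\label{mean}
Let $a_1,\ldots,a_n\geq0$ have sum $a\leq1$. Then the power series
\[
G(y_1,\ldots,y_n)=1-\prod_{m=1}^n(1-y_1-\cdots-y_m)^{a_m}
\]
has nonnegative coefficients.
\end{lemma}

\begin{proof}
By the binomial series, $1-(1-y_1)^a$ has nonnegative coefficients. This settles
$n=1$. For $n>1$, let $H(y_2,\ldots,y_n)$ be the corresponding series for
$a_2,\ldots,a_n$. It has no constant term, and by induction its coefficients are
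nonnegative. Extracting $1-y_1$ from every factor gives
\[
G=\big(1-(1-y_1)^a\big)
+(1-y_1)^aH\Big(\frac{y_2}{1-y_1},\ldots,\frac{y_n}{1-y_1}\Big).
\]
In the last term, each monomial of $H$ of degree $d$ is multiplied by
$(1-y_1)^{-(d-a)}$, which has nonnegative coefficients because $d\geq1\geq a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Take $a_1=\cdots=a_n=1/N$ in Lemma \ref{mean}. By \eqref{product},
\[
1-f_n^{1/N}=G(U_1,\,U_2-U_1,\,\ldots,\,U_n-U_{n-1}).
\]
The arguments of $G$ vanish at $t=0$, so the substitution is well defined, and
they are monomially positive by Lemma \ref{increase}. Hence so is $1-f_n^{1/N}$.
\end{proof}

\section{Concluding remarks}

The two positivity theorems of \cite{LLS} hold for separate reasons. Theorem
\ref{main} needs only that the normalized power sums are positive and converge
geometrically to a positive limit. It was suggested in \cite{LLS} that complex
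analysis might replace matrix theory in its proof; neither is required.

Theorem \ref{multi} holds because the series $U_m$ increase. The particular
superdiagonal $1,2,\ldots,n-1$, which makes $e_n$ a trace vector, is not needed
for this. It can be replaced by any real numbers
$0\leq c_1\leq\cdots\leq c_{n-1}$, and the proof goes through with
$V_j=c_j/(1-U_j)$.

\end{document}
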